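\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\ZZ{\widehat{\mathbb Z}}
\newcommand\cG{{\mathcal G}}
\newcommand\cV{{\mathcal V}}
\newcommand\hG{{\widehat G}}
\newcommand\wh{\widehat}
\newcommand\ol{\overline}
\newcommand\ssm{\smallsetminus}
\newcommand\SL{\operatorname{SL}}
\newcommand\Map{\operatorname{Map}}
\newcommand\Cyl{\operatorname{Cyl}}
\newcommand\uE{\underline{E}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\labelenumi{(\roman{enumi})}

\begin{document}

\title{New finite subgroups in the profinite completion of good groups}
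\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Boggi and Zalesskii, a residually finite good group of finite virtual cohomological type and its profinite completion have the same conjugacy classes of finite $p$-subgroups. We prove that this fails for every finite group $F$ not of prime power order, even for groups with a cocompact classifying space for proper actions. We construct two such good groups with isomorphic profinite completions, one containing $F$ and the other containing only finite subgroups of prime power order. We also construct such good groups in which any given number of conjugacy classes of copies of $F$ merge in the completion.
\vskip 0.2cm
\noindent AMS Math Classification: 20E18, 20E26, 20F65, 20J06.
\end{abstract}

\maketitle

\section{Introduction}
The embedding of a residually finite group $G$ in its profinite completion $\hG$ induces a map $\iota_c$ on conjugacy classes of finite subgroups. In general this map is far from bijective: the completion of a finitely generated torsion free group may contain every finite group (cf.\ \cite{Lubotzky}, \cite{Bridson}, and \cite{KW} for the solvable case). One expects better behaviour when $G$ and $\hG$ have the same cohomology.

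\begin{definition}
A group $G$ is \emph{good} if $H^n(\hG,M)\to H^n(G,M)$ is an isomorphism for all $n\geq0$ and all finite $G$-modules $M$. We denote by $\cG$ the class of residually finite good groups which have a cocompact classifying space for proper actions $\uE G$.
\end{definition}

Recall that $\uE G$ is a $G$-CW complex with finite stabilizers in which every finite subgroup has a contractible fixed set. A group in $\cG$ is finitely presented, has finitely many conjugacy classes of finite subgroups, and has a finite index subgroup with a finite classifying space.

Boggi and Zalesskii \cite[Theorem~A]{BZ} proved a theorem which, for $G\in\cG$, reads as follows: \emph{$\iota_c$ is bijective on classes of finite $p$-subgroups, and the centralizer and the normalizer in $\hG$ of a finite $p$-subgroup of $G$ are the closures of those in $G$}. Earlier results for subgroups of prime order are in \cite{Pal} and \cite{MZ}. In \cite[Corollary~D]{BZ}, they reach the same conclusions for finite solvable subgroups, under the additional hypothesis that the normalizers of these subgroups are good, are of finite virtual cohomological type and inherit from $G$ their full profinite topology.

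This leaves the question of whether goodness alone controls all finite subgroups. We show that the prime power orders are the only ones it controls. Our main result is:

\begin{thmA}
Let $\Gamma$ be a finite group or, more generally, any group in $\cG$. There are groups $G,G'\in\cG$ such that:
\begin{enumerate}
\item the profinite completions of $G$ and $G'$ are isomorphic;
\item $G'$ contains $\Gamma$;
\item every finite subgroup of $G$ has prime power order.
\end{enumerate}
\end{thmA}

For instance, there is a group in $\cG$ without elements of order $6$ whose completion has such elements. Hence the additional hypothesis of \cite[Corollary~D]{BZ} cannot be dropped, even for cyclic subgroups, and the set of orders of torsion elements is not a profinite invariant in $\cG$. Injectivity of $\iota_c$ fails as well:

\begin{thmB}
Let $F$ be a finite group not of prime power order and let $k\geq1$. There is a group $G\in\cG$ with exactly $k$ conjugacy classes of subgroups isomorphic to $F$, such that all these subgroups are conjugate in $\hG$.
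\end{thmB}

Together with the theorem of Boggi and Zalesskii, we then get:

\begin{corC}
For a finite group $F$, the following are equivalent:
\begin{enumerate}
\item $F$ has prime power order.
\item For all $G\in\cG$, if $F$ embeds in $\hG$, then it embeds in $G$.
\item For all $G\in\cG$, copies of $F$ in $G$ which are conjugate in $\hG$ are conjugate in $G$.
\item For all $G\in\cG$ and all embeddings $F\leq G$, we have $C_{\hG}(F)=\ol{C_G(F)}$.
\item For all $G\in\cG$ and all embeddings $F\leq G$, we have $N_{\hG}(F)=\ol{N_G(F)}$.
\end{enumerate}
\end{corC}

\begin{remark}
The same dividing line appears in the work of Leary and Nucinkis \cite{LN} and Leary \cite{LearyVF}, who construct groups of type VF with infinitely many conjugacy classes of copies of $F$. Their groups contain $F$ and have no cocompact $\uE G$. Here the difficulty is to remove $F$ from the discrete group while keeping it in the completion. Our examples are built for this purpose. They do not decide whether $\iota_c$ is bijective for good hyperbolic groups or for mapping class groups.
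\end{remark}

Both theorems follow from Theorem~\ref{main}, whose proof goes as follows. We start with a finite aspherical $F$-complex $L$ without $F$-fixed points and an acyclic $F$-map $L\to V$ to an aspherical complex which has such points. We then build a finite complex containing copies of $L$ indexed by $h\in\Z^2$, and fill in the copies with $h$ in a given set $S$ by means of $L\to V$. Finite quotients of the fundamental group cannot tell $S$ from its closure in $\ZZ^2$. We take for $S$ the set of primitive vectors congruent to $(2,0)$ modulo $5$. It misses the first coordinate axis, but its closure meets that axis, because $\ZZ$ has units congruent to $2$ modulo $5$. So the subgroup associated with the axis contains no copy of $F$, while its closure does. Acyclicity of the fillings gives goodness, and the invariance of $S$ under a congruence subgroup of $\SL_2(\Z)$ gives the finiteness properties.

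The filled complexes are a rank two version of Leary's generalization \cite{LearyFP} of the Bestvina--Brady construction \cite{BB}. The relation between residual finiteness of Leary's groups and the profinite topology on the set of filled heights was studied by Leary and Vankov \cite{LV}.

\section{Graphs of groups and goodness}
We say that a subgroup $C$ of a group $A$ is \emph{tame} if every finite index subgroup of $C$ is closed in the profinite topology of $A$. Then $A$ induces the full profinite topology on $C$. Tameness is transitive, and a retract of a finite index subgroup of a residually finite group is tame.

We will also meet subgroups which are not tame, and for these we need:

\begin{definition}
A subgroup $C\leq G$ is \emph{good in $G$} if, for every finite $G$-module $M$ and $n\geq1$, every class in $H^n(C,M)$ restricts to zero on $C\cap U$ for some finite index subgroup $U$ of $G$.
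\end{definition}

A group is good if and only if it is good in itself (cf.\ \cite[I.2.6]{Serre}). In particular, goodness is a commensurability invariant. A good subgroup on which $G$ induces the full profinite topology is good in $G$.

\begin{lemma}\label{MV}
Let $G$ be the fundamental group of a finite graph of groups. If all vertex and edge groups are good in $G$, then $G$ is good.
\end{lemma}

\begin{proof}
For $U$ normal of finite index in $G$, let $M_U=\Map(G/U,M)$, with the diagonal action. We claim that $C$ is good in $G$ if and only if $\varinjlim_UH^n(C,M_U)=0$ for all finite $M$ and $n\geq1$. By Shapiro's lemma, a class in $H^n(C,M)$ dies in $H^n(C,M_U)$ exactly when it dies on $C\cap U$. This proves one implication. For the other, apply the same remark to the module $M_U$ and note that, for $U'\leq U$, the map $M_U\to M_{U'}$ factors through $(M_U)_{U'}$.

The direct limit of the Mayer--Vietoris sequences now gives $\varinjlim_UH^n(G,M_U)=0$ for $n\geq2$. In degree $1$, every class with finite coefficients dies on a finite index subgroup.
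\end{proof}

The next lemma is an instance of the classical method of compatible finite quotients (cf.\ \cite{Baumslag}, and \cite{GJZ} for its use in proving goodness).

\begin{lemma}\label{graph}
Let $G$ be the fundamental group of a finite graph of residually finite groups. Assume that some homomorphism $\phi\colon G\to A$ maps every edge group injectively onto a tame subgroup of $A$. Then $G$ is residually finite and the vertex groups are tame in $G$. If the vertex and edge groups are good, so is $G$.
\end{lemma}

\begin{proof}
Let $P_v$ be normal subgroups of finite index in the vertex groups $G_v$. By tameness, there is a normal subgroup $D$ of finite index in $A$ such that $C\cap\phi^{-1}(D)\subseteq P_v$ for every edge group $C\leq G_v$. Put $P_v'=P_v\cap\phi^{-1}(D)$. Then:
\begin{equation}\label{compatible}
C\cap P'_v=C\cap\phi^{-1}(D).
\end{equation}

We first check that $C$ is closed in $G_v$. Let $g\in G_v\ssm C$. If $\phi(g)\notin\phi(C)$, a finite quotient of $A$ separates $g$ from $C$. Otherwise, multiplying $g$ by an element of $C$, we may assume that $\phi(g)=1$. Choose $P_v$ with $g\notin P_v$. If $g=cp$ with $c\in C$ and $p\in P_v'$, then $c\in\phi^{-1}(D)$, so that $c\in P_v$ and $g\in P_v$, a contradiction. Thus $g\notin CP_v'$.

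By~\eqref{compatible}, the groups $G_v/P_v'$ are the vertex groups of a quotient graph of finite groups. Its fundamental group is virtually free, hence residually finite. Since edge groups are closed in vertex groups, any given reduced word stays reduced in this quotient when the $P_v$ are small enough. It follows that $G$ is residually finite and that every finite index subgroup of a vertex group is closed in $G$. The edge groups inherit their full profinite topology through $\phi$, so the last claim follows from Lemma~\ref{MV}.
\end{proof}

\begin{lemma}\label{extension}
Let $N$ be a finitely generated group such that $H^n(N,M)$ is finite for all $n$ and all finite $N$-modules $M$.
\begin{enumerate}
\item If $N$ is residually finite and good and $\Lambda$ is free of finite rank, then any semidirect product $N\rtimes\Lambda$ is residually finite and good, and $N$ is tame in it.
\item If $N$ is normal in a good group $P$ and $P/N\cong\Z^r$, then $N$ is good and tame in $P$.
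\end{enumerate}
\end{lemma}

\begin{proof}
(i): The subgroups $N'\rtimes\Lambda'$, with $N'$ characteristic of finite index in $N$ and $\Lambda'$ of finite index in $\Lambda$, show tameness and residual finiteness. Now apply Lemma~\ref{MV} to the decomposition of $N\rtimes\Lambda$ as a multiple HNN extension of $N$.
\smallskip

\noindent
(ii): By the Wang sequence, the hypothesis on $N$ passes to $N\rtimes\Z$. So, by induction, we may assume that $P=N\rtimes\langle t\rangle$. Tameness follows as in (i). Given $c\in H^n(N,M)$, with $n\geq1$, restrict it to a characteristic finite index subgroup $N'$ acting trivially on $M$. As $H^n(N',M)$ is finite, some power $t^k$ with $k>0$ fixes the restricted class. By the Wang sequence, this class extends to the good group $N'\rtimes\langle t^k\rangle$, and so it dies on a finite index subgroup.
\end{proof}

From now on, $F$ is a finite group, and an \emph{$F$-complex} is an $F$-CW complex. For a connected based $F$-complex $(X,x)$, let $\Pi(X)$ be the group of pairs formed by an element $f\in F$ and a homotopy class of paths from $x$ to $fx$. It acts on the universal cover of $X$, and there is an exact sequence:
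\[1\to\pi_1(X)\to\Pi(X)\to F\to1.\]

\begin{definition}
A connected finite dimensional $F$-complex $X$ is \emph{$F$-aspherical} if its universal cover is an $\uE\,\Pi(X)$. A disconnected one is $F$-aspherical if each component has this property for its stabilizer. An \emph{$F$-model} is a finite connected $F$-aspherical complex with residually finite good fundamental group.
\end{definition}

For $X$ connected and $F$-aspherical, $\pi_1(X)$ is torsion free. For $Q\leq F$, taking fixed sets in the universal cover gives a natural bijection:
\begin{equation}\label{classes}
\{\text{finite subgroups of $\Pi(X)$ with image $Q$}\}/\pi_1(X)\text{-conjugacy}\ \cong\ \pi_0(X^Q).
\end{equation}

\begin{lemma}\label{aspherical}
Let $X$ be obtained from $X_0$ by attaching $W\times[0,1]$ along two $F$-maps $W\to X_0$ which are $\pi_1$-injective on each component. If $W$ and $X_0$ are $F$-aspherical, then so is $X$, and the components of $X_0$ are $\pi_1$-injective in $X$.
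\end{lemma}

\begin{proof}
The universal cover of a component of $X$ is a tree of universal covers of components of $X_0$ and $W$. A finite subgroup fixes a nonempty subtree. Its fixed set is then a tree of contractible spaces, hence contractible.
\end{proof}

\section{A Kan--Thurston theorem for good groups}
A map $\alpha\colon L\to V$ of connected complexes is \emph{acyclic} if its pullback to the universal cover of $V$ is an isomorphism on integral homology. It is then onto on $\pi_1$, and an isomorphism on cohomology with coefficients in any $\pi_1(V)$-module.

We need a version of the Kan--Thurston theorem \cite{KT} with control on finite quotients. Equivariant versions without this control are known (cf.\ \cite{LearyKT}). The proof combines Maunder's acyclic cones \cite{Maunder} with the reflection argument used in hyperbolization (cf.\ \cite{DJ}).

\begin{theorem}\label{KanThurston}
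For every finite connected $F$-complex $K$, there are an $F$-model $L$ and an acyclic $F$-map $L\to K$ which induces a bijection $\pi_0(L^Q)\to\pi_0(K^Q)$ for all $Q\leq F$.
\end{theorem}

\begin{proof}
We first fix an acyclic group. For large $m$, the presentation
\[B=\Big\langle a,b\ \Big|\ a\prod_{i=1}^m[a^i,b^i],\ \ b\prod_{i=m+1}^{2m}[a^i,b^i]\Big\rangle\]
satisfies $C'(1/6)$, because pieces have length $O(m)$ while the relators have length at least $2m^2$. Its presentation complex $J$ is aspherical and acyclic. The group $B$ is torsion free, hyperbolic and virtually compact special (cf.\ \cite{Wise}, \cite{Agol}). So it is good and its quasiconvex subgroups are closed (cf.\ \cite{MZ}, \cite{HW}). In particular, $B$ is residually finite and the infinite cyclic subgroup $\langle b\rangle$ is tame.

By an \emph{$n$-block} we mean a finite simplicial complex $X$ with acyclic subcomplexes $X_\sigma$, indexed by the nonempty faces $\sigma$ of $\Delta^n$, such that:
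\begin{itemize}
\item $X_{\Delta^n}=X$ and $X_\sigma\cap X_\tau=X_{\sigma\cap\tau}$, where $X_\emptyset=\emptyset$;
\item for $\dim\sigma\leq1$, the complex $X_\sigma$ is a subdivision of $\sigma$;
\item for $\dim\sigma\geq2$, the complexes $X_\sigma$ and $X_{\partial\sigma}=\bigcup_{\tau\subsetneq\sigma}X_\tau$ are aspherical with residually finite good fundamental groups, and $\pi_1(X_{\partial\sigma})$ injects onto a tame subgroup of $\pi_1(X)$.
\end{itemize}

Assume that an $n$-block is given. For a simplicial complex $K$ with a simplicial map $c\colon K\to\Delta^n$ which is injective on simplices, let $T(K)$ be obtained by replacing each simplex $\sigma$ with a copy of $X_{c(\sigma)}$. There are a folding map $T(K)\to X$ and a map $T(K)\to K$, the latter induced by a face preserving map $X\to\Delta^n$. By induction on skeleta, $T(K)\to K$ is a homology isomorphism. The same holds over every cover of $K$.

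For $K$ finite, we can build $T(K)$ from $T(K')$, for any subcomplex $K'$, by attaching one $X_{c(\sigma)}$ at a time along $X_{\partial c(\sigma)}$. At each step, Lemma~\ref{graph} applies, with $\phi$ induced by the folding map. Taking first $K'=\emptyset$ and then $K'$ arbitrary, we get:
\begin{itemize}
\item[($*$)] The components of $T(K)$ are aspherical, with residually finite good fundamental groups. The fundamental groups of the components of $T(K')$ inject onto tame subgroups of these.
\end{itemize}

We now construct $n$-blocks for all $n\geq2$. The mapping cylinder of a map $\partial\Delta^2\to J$ representing $b$ is a $2$-block. Given an $n$-block, let $\Sigma$ be the barycentric subdivision of $\partial\Delta^{n+1}$, mapped to $\Delta^n$ by the dimension of faces. To a proper face of $\Delta^{n+1}$ we assign the part of $T(\Sigma)$ lying over it.

The transposition of two vertices of $\Delta^{n+1}$ exhibits $\Sigma$ as the double of a disc $\Sigma_+$ along a sphere $\Sigma_0$ of dimension $n-1\geq1$. Put $D=\pi_1T(\Sigma_+)$ and $C=\pi_1T(\Sigma_0)$. By ($*$), $C$ is tame in $D$ and $\pi_1T(\Sigma)=D*_CD$. The complex
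\[X'=T(\Sigma_+)\cup_{T(\Sigma_0)}\big(T(\Sigma_0)\times J\big)\]
is aspherical and acyclic. Its fundamental group $A=D*_C(C\times B)$ is residually finite and good, by Lemma~\ref{graph} applied to the retraction $A\to D$.

The subgroup $\langle D,bDb^{-1}\rangle$ of $A$ is the double $D*_CD$, and we claim that it is tame. Choose a normal subgroup $B'$ of finite index in $B$ with $b\notin B'$, and a transversal of $B'$ containing $1$ and $b$. The kernel of $A\to B/B'$ is the amalgam along $C$ of $C\times B'$ and of the groups $gDg^{-1}$, for $g$ in the transversal. It retracts onto $\langle D,bDb^{-1}\rangle$: kill $B'$ and, for $g\neq b$, send $gdg^{-1}$ to $d$. This proves the claim. Realize this embedding of the double by a map $T(\Sigma)\to X'$. By ($*$) and transitivity of tameness, its simplicial mapping cylinder is an $(n+1)$-block.

Finally, let $K$ be as in the statement. Up to $F$-homotopy equivalence, it is the barycentric subdivision of a finite simplicial $F$-complex, and so has an $F$-invariant map $c$ as above. Put $L=T(K)$. Then $L\to K$ is an acyclic $F$-map and $L^Q=T(K^Q)$. The stabilizer of a simplex acts trivially on the corresponding block. Attaching one orbit of blocks at a time, we see from Lemma~\ref{aspherical} that $L$ is $F$-aspherical.
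\end{proof}

\section{Acyclic fillings along a set of sections}\label{filling}
In this section, $\alpha\colon L\to V$ is an acyclic $F$-map of $F$-models, $\Cyl(\alpha)$ is its mapping cylinder and $K$ is the kernel of $\Pi(L)\to\Pi(V)$.

\subsection{The construction}
We may assume that $L$ is a barycentric subdivision, of dimension $d$. So $L$ is a flag complex, and its vertex set $\cV$ is divided into $d+1$ \emph{colours}, which are $F$-invariant sets of pairwise nonadjacent vertices. Let $\ell_v$, for $v\in\cV$, be the barycentric coordinates of $\ell\in L$, and put:
\[L_v=\{\ell\in L\mid \ell_v\geq 1/(2d+2)\},\qquad L_\sigma=\bigcap_{v\in\sigma}L_v.\]
For $\emptyset\neq\sigma\subseteq\cV$, the set $L_\sigma$ is empty unless $\sigma$ spans a simplex, and in that case it is star shaped about the barycentre of $\sigma$. The interiors of the $L_v$ cover $L$. Fix an $F$-equivariant piecewise linear partition of unity $(\psi_v)$ with $\psi_v=0$ outside $L_v$.

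For $r\in\{1,2\}$, let $\mathbb T=\R^r/\Z^r$ and define compact polyhedra:
\[D=\{(\ell,x)\in L\times\mathbb T^{\cV}\mid x_v=0\text{ whenever }\ell\notin L_v\},\qquad Z=\{(\ell,x)\in D\mid \textstyle\sum_vx_v=0\}.\]
The group $F$ acts on both. The fibres of $Z\to L$ are tori, and each $h\in\Z^r$ defines an equivariant section:
\[s_h\colon L\to Z,\qquad s_h(\ell)=\big(\ell,(-\psi_v(\ell)h)_v\big).\]
All these sections agree at the vertices of $L$, one of which we take as base point. We also write $s_h$ for the induced map $\Pi(L)\to\Pi(Z)$. The group $\SL_r(\Z)$ acts on $Z$ through $\mathbb T$. This action commutes with $F$, fixes $s_0(L)$ pointwise and satisfies $\lambda\circ s_h=s_{\lambda h}$.

For $S\subseteq\Z^r$, let $Z_S$ be obtained from $Z$ by attaching a copy of $\Cyl(\alpha)$ along $s_h$ for each $h\in S$, and put $N_S=\pi_1(Z_S)$. Then:
\begin{equation}\label{presentation}
\Pi(Z_S)=\Pi(Z)/\langle\!\langle s_h(K)\mid h\in S\rangle\!\rangle .
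\end{equation}
In particular, $N_S$ is finitely generated. Since $\alpha$ is acyclic, excision gives, for every $N_S$-module $M$:
\begin{equation}\label{samecohomology}
H^*(Z_S,M)\cong H^*(Z,M).
\end{equation}

\begin{lemma}\label{continuity}
There are homomorphisms $\gamma_e\colon\Z^r\to\pi_1(Z)$, indexed by the oriented edges $e$ of $L$, such that:
\begin{enumerate}
\item $\lambda(\gamma_e(h))=\gamma_e(\lambda h)$ for all $\lambda\in\SL_r(\Z)$;
\item $\Pi(Z)$ is generated by $s_0(\Pi(L))$ and the images of the $\gamma_e$;
\item for each $g\in\Pi(L)$, there are edges $e_i$ and elements $g_i\in s_0(\Pi(L))$ such that $s_h(g)=g_0\gamma_{e_1}(h)g_1\cdots\gamma_{e_k}(h)g_k$ for all $h\in\Z^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Moving $\ell$ towards the barycentre deforms the part of $Z$ over a closed simplex $\sigma$ onto the torus $\{x\in\mathbb T^\sigma\mid\sum x_v=0\}$. For an oriented edge $e$, this torus is a copy of $\mathbb T$. The loop $s_h(e)s_0(e)^{-1}$ represents the class $h$ in it, with the appropriate identification. Joining this loop to the base point by a fixed path in $s_0(L)$ defines $\gamma_e(h)$. Item (i) is clear, and (iii) follows by representing $g$ by an edge path. The fundamental group of the torus of a simplex is generated by those of its edges, so (ii) follows from van Kampen's theorem.
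\end{proof}

The formula in (iii) defines homomorphisms $s_h\colon\Pi(L)\to\wh{\Pi(Z)}$ for all $h\in\ZZ^r$, which depend continuously on $h$. By~\eqref{presentation}, it also shows that every finite quotient of $N_S$ of order $m$ factors through $N_{S+m\Z^r}$.

\subsection{Residual finiteness and goodness}
For $S\subseteq\Z^2$, we write $Z_S^\flat$ for the rank one construction applied to the set $\{a\in\Z\mid(a,0)\in S\}$. It is a subspace of $Z_S$, through the first coordinate. We put $Z^\flat=Z^\flat_\emptyset$ and $N_S^\flat=\pi_1(Z^\flat_S)$.

\begin{proposition}\label{key}
Let $S\subseteq\Z^2$.
\begin{enumerate}
\item $Z_S$ and $Z^\flat_S$ are $F$-aspherical. The map $N_S^\flat\to N_S$ is injective, and each attached copy of $V$ is $\pi_1$-injective.
\item If $S=S+m\Z^2$ for some $m\geq1$, then $N_S$ and $N_S^\flat$ are residually finite and good, and $N_S^\flat$ is tame in $N_S$.
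\item If $S$ is closed in the profinite topology of $\Z^2$, then $N_S$ is residually finite and good, and $N_S^\flat$ is closed in $N_S$ and good in $N_S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the following $\Z^2$-cover of $D$:
\[Y=\{(\ell,x,y)\in D\times\R^2\mid \textstyle\sum_vx_v=y \bmod\Z^2\}.\]
The map $(\ell,x,y)\mapsto\big((\ell,(x_v-\psi_v(\ell)y)_v),y\big)$ is an $F$-homeomorphism $Y\cong Z\times\R^2$. The resulting projection $Y\to Z$ restricts to $s_h$ on $L\times\{0\}\times\{h\}$. Let $Y_S$ be obtained by attaching $\Cyl(\alpha)$ along these copies of $L$, for $h\in S$. Then $Y_S$ is $F$-homotopy equivalent to $Z_S$.

A point $x\in\mathbb T^\cV$ has coordinates $x_a\in\R/\Z$ indexed by the \emph{letters} $a=(v,i)\in\cV\times\{1,2\}$. Let $A$ be the right angled Artin group on the letters, in which two letters commute when their vertices are equal or adjacent. The projection to $x$, extended by $0$ on the cylinders, is a map $\phi$ from $Y_S$ to the Salvetti complex of $A$.

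Divide the letters $(v,i)$ into $2d+2$ classes, according to $i$ and the colour of $v$. Order the classes so that those with $i=1$ come first. Let $Y^j\subseteq Y$ be the subspace where $x_a=0$ for all letters outside the first $j$ classes, and let $Y^j_S$ be its union with the cylinders. Then:
\begin{itemize}
\item $Y^0_S$ has one component for each $h\in\Z^2$, namely $\Cyl(\alpha)$ if $h\in S$ and $L$ otherwise;
\item the component of $Y^{d+1}_S$ over $y_2=0$ is the rank one space $Y_S^\flat\simeq Z_S^\flat$;
\item $Y_S^{2d+2}=Y_S$.
\end{itemize}

For a letter $a=(v,i)$ of class $j+1$, put $W_a=\{(\ell,x,y)\in Y^j\mid\ell\in L_v\}$. The sets $L_v$ for vertices of one colour are disjoint. So $Y^{j+1}_S$ is obtained from $Y^j_S$ by attaching the products $W_a\times[0,1]$, where the interval parametrizes $x_a$. One end is attached by the inclusion and the other by the translation of $y$ by the $i$-th basis vector.

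Let $A_a\leq A$ be generated by the letters in the first $j$ classes which commute with $a$. It is a retract of $A$. Let $P_a$ be its Salvetti complex. The space $W_a$ is the $\Z^2$-cover of a subspace $D_a\subseteq D$ which, since $L$ is flag, is mapped by $\phi$ onto $P_a$. More precisely, $D_a$ is built like $P_a$, except that each cube is replaced by its product with $L_{\sigma\cup\{v\}}$, where $\sigma$ is the set of vertices of the letters of the cube. These factors are equivariantly contractible. Hence $D_a\to P_a$ is a homotopy equivalence, equivariant for the stabilizer of $v$. As the universal cover of $P_a$ is CAT(0), the union of the $W_a$ is $F$-aspherical. Moreover, $\phi$ is $\pi_1$-injective on every component of $W_a$, and so are both attaching maps.
\smallskip

\noindent
(i): This now follows from Lemma~\ref{aspherical}, by induction on $j$.
\smallskip

\noindent
(ii): The group $m\Z^2$ acts freely on $Y_S$, preserving the above decompositions. Each component of $Y^{j+1}_S/m\Z^2$ is a finite graph of spaces whose vertex spaces are components of $Y^j_S/m\Z^2$. The map $\phi$ identifies each edge group with a finite index subgroup of some $A_a$. These subgroups are tame in $A$, and good because right angled Artin groups are good (cf.\ \cite{MZ}). By Lemma~\ref{graph} and induction on $j$, the groups $P=\pi_1(Y_S/m\Z^2)$ and $P^\flat=\pi_1(Y_S^\flat/m\Z)$ are residually finite and good, and $P^\flat$ is tame in $P$.

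The groups $N_S$ and $N^\flat_S$ are normal in $P$ and $P^\flat$, with quotients $\Z^2$ and $\Z$. By (i) and~\eqref{samecohomology}, their cohomology groups with finite coefficients are finite. By Lemma~\ref{extension}, both are good and $N_S^\flat$ is tame in $P^\flat$. It is then tame in $P$, and so in $N_S$.
\smallskip

\noindent
(iii): Put $S_m=S+m!\,\Z^2$, so that $S=\bigcap_mS_m$. We claim that an essential loop in $Y^j_S$ stays essential in $Y^j_{S_m}$ for large $m$. For $j=0$, this holds because any given component of $Y^0_{S_m}$ equals that of $Y^0_S$ for large $m$.

Assume the claim for $j$. The decompositions of $Y_S^{j+1}$ and $Y_{S_m}^{j+1}$ have the same underlying graph and the same edge spaces. Let $g$ be an element of a vertex group of the former which is not in an incident edge group $C$. If $\phi(g)\notin\phi(C)$, then the image of $g$ is outside $C$ for all $m$. Otherwise, there is a unique $c\in C$ with $\phi(c)=\phi(g)$, and the image of $g$ is in $C$ only if the image of $gc^{-1}$ is trivial. By induction, this fails for large $m$. Thus every reduced word stays reduced for large $m$, which proves the claim for $j+1$.

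The same argument shows that an element of $\pi_1(Y^{j+1}_S)\ssm\pi_1(Y^j_S)$ stays outside $\pi_1(Y^j_{S_m})$ for large $m$. Applying this for $j\geq d+1$, we see that an element of $N_S\ssm N^\flat_S$ stays outside $N^\flat_{S_m}$ for large $m$. By (ii), $N_S$ is residually finite and $N^\flat_S$ is closed in it.

Let $M$ be a finite $N_S$-module and $n\geq1$. As noted after Lemma~\ref{continuity}, the action on $M$ factors through some $N_{S_m}$. By (i) and~\eqref{samecohomology}, the inflation maps
\[H^n(N_{S_m},M)\to H^n(N_S,M),\qquad H^n(N^\flat_{S_m},M)\to H^n(N^\flat_S,M)\]
are isomorphisms. By (ii), both $N_{S_m}$ and $N^\flat_{S_m}$ are good in $N_{S_m}$. Pulling back finite index subgroups, we conclude that both $N_S$ and $N_S^\flat$ are good in $N_S$.
\end{proof}

In (iii), the subgroup $N^\flat_S$ need not be tame, since $S_m$ may meet the first axis for all $m$ although $S$ does not. This is the source of the new finite subgroups.

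\section{The realization theorem}
We can now prove the general statement behind Theorems A and B.

\begin{theorem}\label{main}
Let $\alpha\colon L\to V$ be an acyclic $F$-map of $F$-models. There are groups $G,G'\in\cG$ and embeddings $\Pi(L)\hookrightarrow G$ and $\Pi(V)\hookrightarrow G'$ such that:
\begin{enumerate}
\item $\Pi(L)\hookrightarrow G$ induces a bijection on conjugacy classes of finite subgroups;
\item $\hG\cong\wh{G'}$;
\item finite subgroups of $\Pi(L)$ with conjugate images in $\Pi(V)$ are conjugate in $\hG$.
\end{enumerate}
\end{theorem}

\subsection{The two groups}
We keep the notation of Section~\ref{filling}. Let $\Lambda$ be the kernel of $\SL_2(\Z)\to\SL_2(\Z/5)$, a free group of finite rank. For $a\in\{1,2\}$, put:
\[S(a)=\{h\in\Z^2\mid h\text{ is primitive and }h\equiv(a,0)\bmod5\}.\]
This set is closed in the profinite topology. It is a finite union of $\Lambda$-orbits, with infinite cyclic stabilizers. Since $\SL_2(\Z)$ is dense in $\SL_2(\ZZ)$, the closure $\ol{S(a)}\subseteq\ZZ^2$ consists of all unimodular vectors congruent to $(a,0)$ modulo $5$. Note that:
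\[S(1)\cap(\Z\times0)=\{(1,0)\},\qquad S(2)\cap(\Z\times0)=\emptyset.\]

Let $S=S(a)$. The action of $\Lambda$ on $Z$ extends to $Z_S$ by permuting the cylinders. Define:
\[E_a=\Pi(Z^\flat_S),\qquad H_a=N_S\rtimes\Lambda,\qquad R_a=\Pi(Z_S)\rtimes\Lambda.\]
Then $H_a$ is the kernel of $R_a\to F$. By Proposition~\ref{key}, $E_a$ is a subgroup of $R_a$, with $E_a\cap H_a=N^\flat_S$. We put:
\[G_a=E_a*_{N_S^\flat}H_a,\]
and we let $\rho\colon G_a\to R_a$ be the map which is the inclusion on both factors.

\begin{lemma}\label{inclass}
The groups $G_1$ and $G_2$ belong to $\cG$.
\end{lemma}

\begin{proof}
The complex $Z^\flat_S$ has at most one attached cylinder, so it is finite. By Proposition~\ref{key}, $E_a$ and $N_S^\flat$ have cocompact classifying spaces for proper actions. Let $\mathcal T$ be a Cayley tree of $\Lambda$. The space $Z_S\times_\Lambda\mathcal T$ is a classifying space for $H_a$. It is obtained from the compact space $Z\times_\Lambda\mathcal T$ by attaching $\Cyl(\alpha)\times\mathcal T/\Lambda_h$ along $L\times\mathcal T/\Lambda_h$, for finitely many orbit representatives $h\in S$ with stabilizers $\Lambda_h$. Each $\mathcal T/\Lambda_h$ is homotopy equivalent to a circle. So $H_a$ has a finite classifying space, and in particular it is torsion free. The tree of spaces associated with the amalgam is then a cocompact $\uE G_a$.

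By Proposition~\ref{key}, \eqref{samecohomology} and Lemma~\ref{extension}, $H_a$ is residually finite and good, and $N_S$ is tame in $H_a$. Hence $R_a$ is residually finite and $N^\flat_S$ is closed in $R_a$. Nontrivial elements of the factors of $G_a$ are detected by $\rho$. Given a reduced word of length at least $2$, choose a finite quotient of $R_a$ which separates each of its letters from $N_S^\flat$. The word stays reduced in the amalgam of the images of $E_a$ and $H_a$ along that of $N_S^\flat$, which is virtually free. So $G_a$ is residually finite.

Because of $\rho$, the group $G_a$ induces the full profinite topology on $H_a$, and hence on $N_S$. Therefore $H_a$ is good in $G_a$ and, by (iii) of Proposition~\ref{key}, so is $N^\flat_S$. Finally, $N_S^\flat$ is the intersection of $E_a$ with the kernel of $G_a\to F$, so $E_a$ is good in $G_a$ as well. By Lemma~\ref{MV}, $G_a$ is good.
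\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Put $G=G_2$ and $G'=G_1$. Since $E_2=\Pi(Z^\flat)$, the section $s_0$ embeds $\Pi(L)$ in $G$. By (i) of Proposition~\ref{key}, the cylinder attached at $(1,0)$ embeds $\Pi(V)$ in $E_1\leq G'$.
\smallskip

\noindent
(i): Since $H_2$ is torsion free, a nontrivial finite subgroup of $G$ fixes a unique vertex of the Bass--Serre tree, and this vertex has stabilizer conjugate to $E_2$. So $E_2$ and $G$ have the same conjugacy classes of finite subgroups.

If $Q\leq F$ fixes $\ell\in L$, then it fixes every vertex of the smallest simplex containing $\ell$. It therefore fixes the whole fibre of $Z^\flat\to L$ over $\ell$, which is connected. Hence $\pi_0((Z^\flat)^Q)\to\pi_0(L^Q)$ is bijective. By~\eqref{classes}, the projection $E_2\to\Pi(L)$ is bijective on conjugacy classes of finite subgroups. Each of the sections $s_h$, for $h\in\Z\times0$, induces the inverse bijection.
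\smallskip

\noindent
(ii): Let $\ol{E}_a$ be the closure of $E_a$ in $\wh R_a$. The closure of $N^\flat_{S(a)}$ is $\ol E_a\cap\wh H_a$. Consider a homomorphism from $G_a$ to a finite group. Its restriction to $H_a$ is continuous for the topology induced by $R_a$. So is its restriction to $E_a$, in which $N^\flat_{S(a)}$ is open. It follows that $\hG_a$ is the pushout, in the category of profinite groups, of the diagram:
\begin{equation}\label{pushout}
\ol E_a\longleftarrow\ol E_a\cap\wh H_a\longrightarrow\wh H_a.
\end{equation}
It is thus enough to find an isomorphism $\wh R_1\to\wh R_2$, compatible with the maps to $F$, which takes $\ol E_1$ to $\ol E_2$.

Choose $u\in\ZZ^\times$ with $u\equiv2\bmod5$, and $\theta\in\wh{\SL_2(\Z)}$ with image $\operatorname{diag}(u,u^{-1})$ in $\SL_2(\ZZ)$. As $\Pi(Z)$ is finitely generated, the completion of $\Pi(Z)\rtimes\SL_2(\Z)$ is $\wh{\Pi(Z)}\rtimes\wh{\SL_2(\Z)}$. Conjugation by $\theta$ is an automorphism of the normal subgroup $\Omega=\wh{\Pi(Z)}\rtimes\wh\Lambda$, compatible with the map to $F$. By continuity, it sends $s_h(g)$ to $s_{\theta h}(g)$ and $\gamma_e(h)$ to $\gamma_e(\theta h)$, for all $h\in\ZZ^2$ and $g\in\Pi(L)$.

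By~\eqref{presentation} and continuity, $\wh R_a$ is the quotient of $\Omega$ by the closed normal subgroup generated by the $s_h(K)$, for $h\in\ol{S(a)}$. Since $\theta\,\ol{S(1)}=\ol{S(2)}$, conjugation by $\theta$ induces an isomorphism $\wh R_1\to\wh R_2$. By (ii) of Lemma~\ref{continuity} in rank one, $\ol E_a$ is topologically generated by the images of $s_0(\Pi(L))$ and of the groups $\gamma_e(\ZZ\times0)$. All these subgroups of $\Omega$ are normalized by $\theta$. So the isomorphism takes $\ol E_1$ to $\ol E_2$.
\smallskip

\noindent
(iii): Let $F_1$ and $F_2$ be two such subgroups. As $\Pi(L)\to\Pi(V)$ is onto, we may assume that they have the same image, that is, $F_1K=F_2K$. By the proof of (i), $s_h(F_i)$ is conjugate to $s_0(F_i)$ in $E_2$ for all $h\in\Z\times0$. By continuity and compactness, the same holds in $\ol E_2$ for all $h\in\ZZ\times0$.

Take $h=(u,0)$. This point lies in $\ol{S(2)}$, so $s_h(K)$ is trivial in $\wh R_2$ and $s_h(F_1)=s_h(F_2)$ there. Hence $s_0(F_1)$ and $s_0(F_2)$ are conjugate in $\ol E_2$ and, by~\eqref{pushout}, in $\hG$.\qed

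\section{Applications}
\subsection{Actions with stabilizers of prime power order}
The hypothesis on the order of $F$ enters through the following result. It is due to Conner and Floyd \cite{CF} for cyclic groups and to Oliver in general (cf.\ \cite[Sections~1 and~3]{LearyVF}).

\begin{theorem}[Conner--Floyd, Oliver]\label{Oliver}
Let $Q$ be a finite group not of prime power order. Then $\Z\times Q$ acts cocompactly, with finite stabilizers, on a contractible complex in which $Q$ has no fixed point.
\end{theorem}

\begin{lemma}\label{torus}
For every finite group $F$, there are a finite $F$-complex $W$ with stabilizers of prime power order, a finite $F$-set $\Delta$, and an $F$-map $\beta\colon W\to(S^1)^\Delta$ which is a nonequivariant homotopy equivalence.
\end{lemma}

\begin{proof}
For $Q\leq F$ not of prime power order, let $W_Q$ be the quotient by $\Z$ of the complex of Theorem~\ref{Oliver}. Finite subgroups of $\Z\times Q$ lie in $Q$. So $W_Q$ has no $Q$-fixed point, and there is an equivariant map from that complex to $\R$, on which $Q$ acts trivially. This gives a $Q$-invariant homotopy equivalence $W_Q\to S^1$. Coinducing, we get an $F$-map
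\[\Map_Q(F,W_Q)\to(S^1)^{Q\backslash F},\]
which is a homotopy equivalence. Evaluation at $1$ shows that its source has no $Q$-fixed point. Let $\beta$ be the product of these maps over all such $Q$.
\end{proof}

The torus $(S^1)^\Delta$ is an $F$-model, and its $F$-fixed set is nonempty and connected.

\subsection{Proof of Theorem A}
The group $\Gamma$ is residually finite and has finitely many conjugacy classes of finite subgroups. So it has a torsion free normal subgroup $\Gamma_0$ of finite index. Put $F=\Gamma/\Gamma_0$ and $X=\uE\Gamma/\Gamma_0$. This is an $F$-model with $\Pi(X)=\Gamma$. With the notation of Lemma~\ref{torus}, the product $V=(S^1)^\Delta\times X$ is also an $F$-model, and $\Pi(V)=\Z^\Delta\rtimes\Gamma$ contains $\Gamma$.

Apply Theorem~\ref{KanThurston} to $W\times X$. We get an $F$-model $L$ with stabilizers of prime power order, and an acyclic $F$-map $L\to W\times X\to V$. By~\eqref{classes}, all finite subgroups of $\Pi(L)$ have prime power order. The groups given by Theorem~\ref{main} have the required properties.\qed

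\subsection{Proof of Theorem B}
Let $V=(S^1)^\Delta$, and let $W_k$ be the union of $k$ copies of the mapping cylinder of $\beta$ along $W$. The natural $F$-map $W_k\to V$ is a homotopy equivalence. Since $W^F=\emptyset$, the fixed set $W_k^F$ consists of $k$ disjoint copies of the connected set $V^F$.

By Theorem~\ref{KanThurston}, there is an acyclic $F$-map $L\to V$ of $F$-models such that $L^F$ has $k$ components. A subgroup of $\Pi(L)$ isomorphic to $F$ maps onto $F$. So two such subgroups are conjugate if and only if they are conjugate under $\pi_1(L)$. By~\eqref{classes}, they form $k$ conjugacy classes, and their images in $\Pi(V)$ are all conjugate. We conclude by Theorem~\ref{main}.\qed

\subsection{Proof of Corollary C}
A group $G\in\cG$ has finite virtual cohomological type, and its cohomology commutes with direct limits of coefficients. So \cite[Theorem~A]{BZ} applies to $G\hookrightarrow\hG$ and shows that (i) implies the other items.

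Assume that $F$ is not of prime power order. Then (ii) fails by Theorem~A and (iii) fails by Theorem~B. Let $G$ be given by Theorem~B with $k=2$. Choose nonconjugate copies $F_1,F_2$ of $F$ in $G$, and $\gamma\in\hG$ with $\gamma F_1\gamma^{-1}=F_2$. The wreath product $(G\times G)\rtimes\langle\tau\rangle$, where $\tau$ exchanges the factors, belongs to $\cG$. It contains the following copy of $F$:
\[F'=\{(f,\gamma f\gamma^{-1})\mid f\in F_1\}.\]
Since $F_1$ and $F_2$ are not conjugate in $G$, the normalizer of $F'$ lies in $G\times G$, and its closure lies in $\hG\times\hG$. But the element $(\gamma^{-1},\gamma)\tau$ of the completion centralizes $F'$. So (iv) and (v) fail too.\qed

\end{document}
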